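\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}

\begin{document}
\title{Scalar Curvature and the Fibers of Lipschitz Submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We answer a question of Riedler and Tony on the rigidity of submersions whose
fibers have no metric of positive scalar curvature. Over any closed Riemannian
manifold, we construct a distance-decreasing submersion with such fibers whose
total space has arbitrarily large scalar curvature. The examples come from
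approximating the projection of a Riemannian product by
$(1+\epsilon)$-Lipschitz fiber bundles with exotic four-dimensional fibers.
\end{abstract}
\maketitle

\section{Introduction}

Comparison geometry for scalar curvature starts from Llarull's theorem: if a
closed connected spin manifold of dimension $n \ge 3$ has scalar curvature at
least $n(n-1)$, then a smooth $1$-Lipschitz map of nonzero degree from it to the
unit $n$-sphere is an isometry \cite{Llarull}. Goette and Semmelmann treated
targets $B$ with nonnegative curvature operator, and domains $M$ of possibly
larger dimension \cite{GS}. The equality case was recently described by Riedler
and Tony \cite[Theorem A]{RT}. Write $R^M$ and $R^B$ for the scalar curvatures,
and suppose that $B$ also has positive Ricci curvature. They showed that if
$f : M \to B$ is a $1$-Lipschitz spin map with $R^M \ge R^B \circ f$, and if
$\chi(B)$ times a higher index of the fiber is nonzero, then $M$ is locally the
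Riemannian product of $B$ and a Ricci-flat manifold, with $f$ as the projection.

The index hypothesis prevents the fiber from having positive scalar curvature.
Riedler and Tony asked whether this consequence is enough by itself.

\begin{question}[{\cite[Question 1.8]{RT}}] \label{question}
Let $B$ be a closed Riemannian manifold with nonnegative curvature operator and
positive Ricci curvature. Let $f : M \to B$ be a $1$-Lipschitz submersion from a
closed Riemannian manifold. Suppose that $R^M \ge R^B \circ f$ and that no fiber
of $f$ admits a metric of positive scalar curvature. Can $f$ fail to be a
Riemannian submersion? Can $M$ even fail to be locally a Riemannian product
over $B$?
\end{question}

They point to a similar question of Gromov about extremality \cite{Gromov}.
For general smooth maps rigidity was known to fail, which is why $f$ is required
to be a submersion \cite[Remark 1.9]{RT}. In the positive direction, the spin
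hypothesis has since been removed from Llarull's theorem \cite{WWXZ}.

In this note we show that both failures occur, over every base. We use the
familiar fact that homeomorphic simply connected closed $4$-manifolds become
diffeomorphic after taking a product, although Seiberg-Witten theory may allow
positive scalar curvature on only one of them. It was exploited by Catanese and
LeBrun \cite{CL}, and by Rosenberg in his four-dimensional counterexample to
$S^1$-stability \cite{Rosenberg}. This fact gives fiber bundles whose total space
has positive scalar curvature and whose fiber does not. However, it gives no
control on the ratio of $\min R^M$ to the square of the Lipschitz constant of
$f$, and rescaling $M$ does not change this ratio. Quinn's thin $h$-cobordism
theorem \cite{Quinn} supplies control in the $C^0$-topology. The next theorem
supplies the optimal control on the derivative.

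\begin{theorem} \label{theorem1}
Let $X$ and $F$ be closed simply connected smooth $4$-manifolds with isomorphic
intersection forms. Let $g_X$ be any Riemannian metric on $X$, and let
$(B, g_B)$ be a closed connected Riemannian manifold of positive dimension.
Then for each $\epsilon > 0$ there is a smooth submersion
$f : B \times X \to B$ such that \\
1. Every fiber of $f$ is diffeomorphic to $F$. \\
2. The map $f$ is $(1+\epsilon)$-Lipschitz for the product metric $g_B + g_X$. \\
3. For all $(x,z) \in B \times X$, the distance from $f(x,z)$ to $x$ is at
most $\epsilon$.
\end{theorem}

The constant $1+\epsilon$ cannot be replaced by $1$ unless $F$ is diffeomorphic
to $X$. Indeed, if $f$ is $1$-Lipschitz and homotopic to the projection then
each $f(\cdot, z)$ is a surjective $1$-Lipschitz self-map of $B$, hence an
isometry. The fibers of $f$ then project diffeomorphically to $X$.

Applying Theorem \ref{theorem1} to a blowup of the $K3$ surface answers both
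parts of Question \ref{question}.

\begin{theorem} \label{theorem2}
Let $(B, g_B)$ be a closed connected Riemannian manifold of positive dimension,
and let $r \in \R$. There are a closed connected Riemannian manifold $M$ and a
smooth submersion $f : M \to B$ with the following properties. \\
a. Everywhere on $M$, we have $\| df \| < 1$ and $R^M > r$. \\
b. Every fiber is diffeomorphic to $K3 \# \overline{\CP}^2$, which admits no
metric of positive scalar curvature. \\
c. The universal cover of $M$ is not a nontrivial Riemannian product. \\
d. If $B$ has positive Ricci curvature then so does $M$.
\end{theorem}

Taking $r \ge \max R^B$, we see that the hypothesis on the fibers in Question
\ref{question} implies neither rigidity nor extremality, nor any upper bound
on $\min R^M$. The proof also shows that $M$ can be taken arbitrarily close to
$B$ in the Gromov-Hausdorff topology, with $f$ as the approximating map.

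When $B$ is a round sphere of even dimension at least four, there are no such
examples with orientable fibers of dimension less than four. Such a fiber would
be spin and enlargeable (see \cite{KN} for dimension three), so
\cite[Example 1.7(3)]{RT} would give rigidity.

For contrast, we record an elementary case in which the hypothesis on the
fibers does suffice, with no assumption on the curvature of $B$. It is a short
consequence of Lott's computation \cite[Section 2]{Lott} of the modified scalar
curvature of the base.

\begin{proposition} \label{proposition}
Let $f : M \to B$ be a Riemannian submersion between closed connected manifolds,
with connected fibers of positive dimension. Assume that the mean curvature
vector field of the fibers is the horizontal lift of a vector field on $B$.
If $R^M \ge R^B \circ f$ and the fibers admit no metric of positive scalar
curvature, then the fibers are Ricci-flat and $f$ is locally the projection of
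a Riemannian product.
\end{proposition}

Our construction is special to four-dimensional fibers. We do not know whether
Question \ref{question} has nonrigid examples with fibers of dimension at least
five, or whether Proposition \ref{proposition} holds without the assumption on
the mean curvature.

\section{Proof of Theorem \ref{theorem1}}

We use three results from differential topology. First, closed simply connected
smooth $4$-manifolds with isomorphic intersection forms are $h$-cobordant
\cite{Wall}. Second, a compact $h$-cobordism of dimension at least six with
fundamental group $\Z$ is a product, by the $s$-cobordism theorem
\cite{Kervaire} and the vanishing of the Whitehead group of $\Z$. The third is
the relative $h$-cobordism theorem \cite{Smale}. Let $Y$ be a compact simply
connected manifold with corners, of dimension at least six, whose boundary is
$Y_0 \cup (\partial Y_0 \times [0,1]) \cup Y_1$. If the inclusions of $Y_0$ and
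$Y_1$ are homotopy equivalences, then the product structure on the side extends
to a diffeomorphism $Y_0 \times [0,1] \to Y$.

We begin with a periodic version of the theorem over the real line. We will
then insert it, with a short period, along the gradient lines of a Morse
function on $B$.

\begin{lemma} \label{line}
For each $\eta > 0$ there is a smooth function $\sigma : X \times \R \to \R$
such that \\
(i) $\sigma(z, t+1) = \sigma(z,t) + 1$. \\
(ii) $\sigma$ has no critical points, and its level sets are diffeomorphic
to $F$. \\
(iii) $|\partial_t \sigma| \le 1 + \eta$.
\end{lemma}

\begin{proof}
Put $\delta = \eta/4$ and $S^1 = \R/\Z$. The product of $S^1$ with an
$h$-cobordism from $X$ to $F$ is trivial, so there is a diffeomorphism
$\Psi : X \times S^1 \to F \times S^1$. After a reflection of $S^1$ if needed,
it induces the identity on $\pi_1 = \Z$. Fix $z_0 \in X$ and $y_0 \in F$. The
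embedded circles $t \mapsto \Psi(z_0,t)$ and $t \mapsto (y_0,t)$ are homotopic
in a $5$-manifold, hence ambient isotopic. So we can arrange that
$\Psi(z_0,t) = (y_0,t)$.

Let $\sigma_0$ be the second component of a lift $X \times \R \to F \times \R$
of $\Psi$. It satisfies (i) and (ii), and $\partial_t \sigma_0(z_0,t) = 1$.
By periodicity, $C_0 = \sup |\partial_t \sigma_0|$ is finite, and $z_0$ has a
neighborhood $D$ such that
\begin{equation} \label{onD}
|\partial_t \sigma_0| \le 1 + \delta \quad \text{on } D \times \R.
\end{equation}

We claim that there is a smooth $1$-periodic family $\{\psi_t\}_{t \in \R}$ of
diffeomorphisms of $X$ such that, for every $z \in X$,
\begin{equation} \label{sweep}
\big| \{ t \in [0,1] : \psi_t(z) \notin D \} \big| \le \frac{\delta}{C_0}.
\end{equation}
Here $|\cdot|$ is Lebesgue measure. The argument uses a covering of the type
introduced by Ostrand \cite{Ostrand}. Take a Morse function on $X$ whose only
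local minimum is $z_0$. Let $K$ be the set of points that do not converge to
$z_0$ under its downward gradient flow. Then $K$ is compact and is a finite union
of submanifolds of positive codimension. The flow eventually carries any compact
subset of $X - K$ into $D$.

Choose $m$ with $5/(m+1) \le \delta/C_0$. By transversality, we can successively
choose images $K_1, \ldots, K_m$ of $K$, under diffeomorphisms isotopic to the
identity, so that the strata of $K_j$ are transverse to all intersections of
strata of the earlier ones. As $\dim X = 4$, no point lies in five of the $K_j$.
By compactness, they have open neighborhoods $U_j$ with the same property. For
each $j$, there is a diffeomorphism $\theta_j$, isotopic to the identity, with
$\theta_j(X - U_j) \subset D$. Take disjoint closed intervals
$I_1, \ldots, I_m \subset (0,1)$ of length $1/(m+1)$, and let $\psi_t$ be a
smooth $1$-periodic family that equals $\theta_j$ for $t \in I_j$. For a given
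$z$, the set in (\ref{sweep}) meets at most four of the $I_j$. The complement of
$\bigcup_j I_j$ in $[0,1]$ has measure $1/(m+1)$. The claim follows.

For a positive integer $l$, put
\begin{equation}
\sigma_1(z,t) = \frac{1}{l} \, \sigma_0(\psi_t(z), lt).
\end{equation}
Since $(z,t) \mapsto (\psi_t(z), lt)$ is a diffeomorphism and $\psi_t$ is
periodic, $\sigma_1$ satisfies (i) and (ii). Uniformly in $(z,t)$,
\begin{equation}
\partial_t \sigma_1(z,t) = (\partial_t \sigma_0)(\psi_t(z), lt) + O(l^{-1}).
\end{equation}
We fix $l$ so that the error term is at most $\delta$ in absolute value. From
(\ref{onD}) and (\ref{sweep}),
\begin{equation}
\int_0^1 |\partial_t \sigma_1(z,t)| \, dt \le 1 + 3\delta
\quad \text{for all } z \in X.
\end{equation}

To pass from this integral bound to a pointwise bound, we reparametrize each
line $\{z\} \times \R$. Put
\begin{equation}
w = \sqrt{(\partial_t \sigma_1)^2 + \delta^2}, \qquad
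\ell(z) = \int_0^1 w(z,s) \, ds, \qquad
\tau(z,t) = \frac{1}{\ell(z)} \int_0^t w(z,s) \, ds.
\end{equation}
Then $\ell \le 1 + 4\delta$, and $(z,t) \mapsto (z, \tau(z,t))$ is a
diffeomorphism of $X \times \R$ that commutes with the unit translation. Define
$\sigma$ by $\sigma(z, \tau(z,t)) = \sigma_1(z,t)$. It satisfies (i) and (ii).
Its derivative in the second variable is $\ell \, \partial_t \sigma_1 / w$,
whose absolute value is at most $1 + \eta$.
\end{proof}

Fix $\eta > 0$ and a function $\sigma$ as in Lemma \ref{line}. Write
\begin{equation}
\sigma(z,t) = t + u(z,t).
\end{equation}
The function $u$ is $1$-periodic in $t$. After adding a constant to $\sigma$, we
have $0 < u \le c$ for some $c$. In particular, $\sigma$ is a proper submersion.

We next construct the map near a critical point. Put $n = \dim B$. On
$\R^n = \R^j \times \R^{n-j}$, with $0 \le j \le n$, let
$Q(x) = |x_+|^2 - |x_-|^2$. Let $\Phi_s$ be the flow of
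$V = \nabla Q/|\nabla Q|^2$ on $\R^n - \{0\}$. We have $VQ = 1$ and
$V|x|^2 = Q(x)/|x|^2 \in [-1,1]$. Thus $\Phi_s(x)$ is defined when
$|s| < |x|^2$, and
\begin{equation} \label{flow}
Q(\Phi_s(x)) = Q(x) + s, \qquad
\big| \, |\Phi_s(x)|^2 - |x|^2 \big| \le |s|, \qquad
\Phi_{\lambda^2 s}(\lambda x) = \lambda \, \Phi_s(x)
\end{equation}
for $\lambda > 0$. When $|x|^2 > c$, put
\begin{equation}
G(x,z) = \Phi_{u(z, Q(x))}(x).
\end{equation}

\begin{lemma} \label{extension}
There is a smooth submersion $\widehat{G} : \R^n \times X \to \R^n$ that agrees
with $G$ outside of a compact set.
\end{lemma}

\begin{proof}
Consider
\begin{equation}
\Omega = \{ (x,z,t) \in \R^n \times X \times \R \: : \:
t \le Q(x) \le \sigma(z,t) \}.
\end{equation}
Since $\sigma > t$, this is a manifold whose boundary is the disjoint union of
$\Omega_0 = \{ t = Q(x) \}$ and $\Omega_1 = \{ \sigma(z,t) = Q(x) \}$. We identify
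$\Omega_0$ with $\R^n \times X$. The projection $\pi : \Omega \to \R^n$ is
proper. It is a submersion, and so are its restrictions to $\Omega_0$ and
$\Omega_1$, because $t$ and $\sigma$ have no critical points on $X \times \R$.
By Ehresmann's theorem, $\Omega$ is the product of $\R^n$ with the cobordism
\begin{equation}
W = \{ (z,t) \: : \: t \le 0 \le \sigma(z,t) \}.
\end{equation}
The manifold $X \times \R$ is obtained from $W$ by attaching the collars
$\{\sigma \le 0\} \cong F \times (-\infty, 0]$ and
$\{t \ge 0\} = X \times [0,\infty)$. Hence $W$ is a deformation retract of
$X \times \R$. So are its boundary components $\{\sigma = 0\}$ and $\{t = 0\}$.
It follows that $\Omega$ is simply connected, and that the inclusions of
$\Omega_0$ and $\Omega_1$ into $\Omega$ are homotopy equivalences.

Put $P = \{ (x,z) \in \R^n \times X : |x|^2 \ge 2c \}$, and define
$\iota : P \times [0,1] \to \Omega$ by
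\begin{equation}
\iota(x,z,v) = \big( \Phi_{v \, u(z,Q(x))}(x), \, z, \, Q(x) \big).
\end{equation}
By (\ref{flow}), this point lies in $\Omega_0$ exactly when $v = 0$, and in
$\Omega_1$ exactly when $v = 1$. The map $\iota$ is a proper embedding of
codimension zero. Its inverse sends $(y,z,t)$ to
\begin{equation}
\left( \Phi_{t - Q(y)}(y), \, z, \, \frac{Q(y) - t}{u(z,t)} \right).
\end{equation}
This formula and (\ref{flow}) also show that the image of $\iota$ contains every
$(y,z,t) \in \Omega$ with $|y|^2 \ge 3c$.

Let $Y$ be the closure of the complement of the image of $\iota$, and put
$Y_i = Y \cap \Omega_i$. Then $Y$ is a compact manifold with corners, of
dimension $n + 5 \ge 6$, with side $\iota(\partial P \times [0,1])$. As
$P \cong \partial P \times [0,\infty)$, the spaces $Y$, $Y_0$ and $Y_1$ are
deformation retracts of $\Omega$, $\Omega_0$ and $\Omega_1$, respectively. The
relative $h$-cobordism theorem now gives a diffeomorphism $Y_0 \to Y_1$ that
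equals $\iota(\cdot, \cdot, 1)$ on $\partial Y_0 = \partial P$. We extend it over
$P$ by $\iota(\cdot,\cdot,1)$ and smooth the result near $\partial P$, using the
uniqueness of collars. This yields a diffeomorphism
$\Theta : \Omega_0 \to \Omega_1$ that equals $\iota(\cdot,\cdot,1)$ outside of a
compact set. We take $\widehat{G} = \pi \circ \Theta$.
\end{proof}

We now turn to $B$. Let $h$ be a Morse function on $B$ with integer critical
values, for example a self-indexing one. Near each critical point $p$ there are
coordinates in which $h = h(p) + Q(x)$. After composing $h$ with a diffeomorphism
of $B$, we can arrange that the coordinate frame at each $p$ is
$g_B$-orthonormal. Then for small $r_0 \in (0, \eta)$, there is a metric $g$ with
\begin{equation} \label{bilip}
(1+\eta)^{-2} \, g_B \le g \le (1+\eta)^2 \, g_B
\end{equation}
that is Euclidean on disjoint coordinate balls $\{|x| < 2r_0\}$ around the
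critical points. Until the end of the proof, norms and distances on $B$ refer
to $g$.

Let $\rho$ be the minimum of $r_0$ and the distance to the critical set of $h$.
We now write $V = \nabla h / |\nabla h|^2$, and $\Phi_s$ for its flow. In the
coordinate balls, this agrees with the earlier notation. The function $\rho^2$
changes at a rate at most one along flow lines, so $\Phi_s(x)$ is defined when
$|s| < \rho(x)^2$. There is a constant $C_1$ such that
\begin{equation} \label{Vbound}
|V| \le C_1 \, \rho^{-1}, \qquad \| \nabla V \| \le C_1 \, \rho^{-2}.
\end{equation}

For each critical point, fix a map $\widehat{G}$ as in Lemma \ref{extension}.
Choose $a > 2\sqrt{c}$ so large that each $\widehat{G}$ equals the corresponding
$G$ when $|x| \ge a/2$, and
\begin{equation} \label{choicea}
\exp \left( 2 C_1 c / a^2 \right) \le 1 + \eta.
\end{equation}
We write $d_x$ and $d_z$ for the differentials along the first and second
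factors. Choose $L \ge 1$ so that $|\widehat{G}| \le L$ and
$\| d_x \widehat{G} \| \le L$ on $\{|x| \le a\} \times X$, for each critical
point.

For a large integer $k$, define $f_k : B \times X \to B$ by
\begin{equation} \label{fk}
f_k(x,z) =
\begin{cases}
\Phi_{u(z, kh(x))/k}(x) & \text{if } \rho(x) \ge a/\sqrt{k}, \\[1mm]
\frac{1}{\sqrt{k}} \, \widehat{G}(\sqrt{k} \, x, z) &
\text{if } \rho(x) \le a/\sqrt{k}.
\end{cases}
\end{equation}
The second line is written in the coordinates around the nearby critical point
$p$. As $kh(p)$ is an integer, in these coordinates we have
$u(z, kh(x)) = u(z, Q(\sqrt{k} \, x))$. By the scaling relation in (\ref{flow}),
the two formulas agree near $\rho = a/\sqrt{k}$. Thus $f_k$ is smooth. We call
the two regions in (\ref{fk}) the outer and the inner region.

Consider a point $(x,z)$ of the outer region, and put $s = u(z,kh(x))/k$. Using
$V(\Phi_s(x)) = d\Phi_s (V(x))$, we find that for $\xi \in T_xB$ and
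$\zeta \in T_zX$,
\begin{equation} \label{dfk}
df_k(\xi, \zeta) = d\Phi_s \Big( \xi + (\partial_t \sigma - 1) \, dh(\xi) \, V
+ \frac{1}{k} \, d_z\sigma(\zeta) \, V \Big),
\end{equation}
where the derivatives of $\sigma$ are evaluated at $(z, kh(x))$. The map
$\xi \mapsto \xi + (\partial_t \sigma - 1) \, dh(\xi) \, V$ is the identity on
$\ker dh = V^\perp$, and it multiplies $V$ by $\partial_t \sigma$. Since
$d\sigma \neq 0$, it follows from (\ref{dfk}) that $df_k$ is onto.

Along the flow line from $x$ to $\Phi_s(x)$, we have
$\rho^2 \ge (a^2 - c)/k \ge a^2/(2k)$. As $s \le c/k$, Gronwall's inequality,
(\ref{Vbound}) and (\ref{choicea}) give $\| d\Phi_s \| \le 1 + \eta$. With Lemma
\ref{line}(iii), we obtain
\begin{equation} \label{outer}
\| d_x f_k \| \le (1+\eta)^2 \quad \text{on the outer region}.
\end{equation}
Also, $|V| = O(\sqrt{k})$ along the flow line. Hence
\begin{equation} \label{small}
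\| d_z f_k \| = O(k^{-1/2}), \qquad
\operatorname{dist}(f_k(x,z), x) = O(k^{-1/2}),
\end{equation}
uniformly on the outer region.

On the inner region, $f_k$ is a rescaling of one of finitely many fixed
submersions, restricted to a fixed compact set. So it is a submersion there,
it satisfies (\ref{small}), and
\begin{equation} \label{inner}
\| d_x f_k \| \le L, \qquad \rho \circ f_k \le L/\sqrt{k}
\quad \text{on the inner region}.
\end{equation}

Thus $f_k$ is a submersion from a closed manifold to a connected one, and so is
a fiber bundle. To identify the fiber, take $y \in B$ with $\rho(y) = r_0$. For
large $k$, (\ref{inner}) shows that $f_k^{-1}(y)$ lies in the outer region, where
$kh(f_k(x,z)) = \sigma(z, kh(x))$. The map $(x,z) \mapsto (z, kh(x))$ is then a
diffeomorphism from $f_k^{-1}(y)$ to $\sigma^{-1}(kh(y))$, with inverse
$(z,t) \mapsto (\Phi_{-u(z,t)/k}(y), z)$. By Lemma \ref{line}(ii), the fiber is
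diffeomorphic to $F$.

It remains to remove the constant $L$ from the derivative bound in
(\ref{inner}). Choose a smooth function $\beta : \R \to [0, \ln L]$, with
$-\eta \le \beta' \le 0$, that equals $\ln L$ near $-\infty$ and vanishes on
$[\ln r_0, \infty)$. Define $H : B \to B$ to be
\begin{equation}
H(x) = e^{-\beta(\ln |x|)} \, x
\end{equation}
in each coordinate ball, and the identity elsewhere. Its differential multiplies
radial vectors by $e^{-\beta}(1 - \beta')$ and the vectors orthogonal to them by
$e^{-\beta}$. So $H$ is a $(1+\eta)$-Lipschitz diffeomorphism. It moves points by
at most $r_0$, and equals $x \mapsto x/L$ near each critical point. It does not
depend on $k$.

Put $f = H \circ f_k$. This is a submersion with fiber $F$. For large $k$,
(\ref{inner}) gives $\| d_x f \| \le 1$ on the inner region, while (\ref{outer})
gives $\| d_x f \| \le (1+\eta)^3$ on the outer region. We now use (\ref{small})
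and return to the metric $g_B$ by (\ref{bilip}). The result is
\begin{equation}
\| df \| \le (1+\eta)^5 + O(k^{-1/2}), \qquad
\operatorname{dist}(f(x,z), x) \le (1+\eta) \, \eta + O(k^{-1/2}).
\end{equation}
Choosing first $\eta$ small and then $k$ large completes the proof of Theorem
\ref{theorem1}.

\section{Proof of Theorem \ref{theorem2}}

Put
\begin{equation}
F = K3 \# \overline{\CP}^2, \qquad X = 3 \CP^2 \# 20 \overline{\CP}^2.
\end{equation}
These manifolds are simply connected. Their intersection forms are both odd,
with $b_+ = 3$ and $b_- = 20$, and so are isomorphic. As $F$ is a K\"ahler
surface with $b_+ > 1$, it has a nonzero Seiberg-Witten invariant and therefore
no metric of positive scalar curvature \cite{Witten}. On the other hand, $X$ has
a metric $g_X$ of positive Ricci curvature \cite{SY}. We rescale it so that
\begin{equation}
\min R^X > 4 |r| + \max |R^B|.
\end{equation}

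Given $\epsilon \in (0, \frac12)$, let $f$ be the map from Theorem
\ref{theorem1}. Give $M = B \times X$ the metric
\begin{equation}
g_0 = (1 + 2\epsilon)^2 \, (g_B + g_X).
\end{equation}
For this metric,
\begin{equation}
\| df \| \le \frac{1+\epsilon}{1+2\epsilon} < 1, \qquad
R^M = \frac{R^B + R^X}{(1+2\epsilon)^2} > r.
\end{equation}
Thus $g_0$ has properties a, b and d. So does every metric that is sufficiently
close to $g_0$ in the $C^2$-topology.

To obtain property c, fix $m \in M$ and a smooth function $v$ on $M$ that
vanishes at $m$ together with its differential, and whose Hessian at $m$ is
$g_0$. The curvature operator of $e^{2\lambda v} g_0$ at $m$ is that of $g_0$,
minus $2\lambda$ times the identity. It is invertible for all sufficiently small
$\lambda > 0$. The curvature operator of a nontrivial Riemannian product is
nowhere invertible, since it annihilates the mixed bivectors. Hence for small
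$\lambda > 0$, the metric $e^{2\lambda v} g_0$ has all four properties.

If we let $\epsilon$, the diameter of $X$ and $\lambda \max |v|$ tend to zero,
then $M$ converges to $(B, g_B)$. By Theorem \ref{theorem1}.3, the maps $f$ are
Gromov-Hausdorff approximations with errors tending to zero.

\section{Proof of Proposition \ref{proposition}}

Let $A$ and $T$ be the O'Neill tensors, let $N$ be the mean curvature vector
field of the fibers, and let $R^F$ be their intrinsic scalar curvature. As in
\cite[Section 2]{Lott}, we give $B$ the weight $\phi(b) = \vol(f^{-1}(b))$. Its
modified scalar curvature, in the sense of Perelman \cite{Perelman}, is
\begin{equation} \label{modified}
R^B_\infty = R^B - 2 \, \triangle \ln \phi - |\nabla \ln \phi|^2.
\end{equation}
By the first variation of volume and the hypothesis, $N$ is the horizontal lift
of $-\nabla \ln \phi$. The scalar curvature formula
\cite[Corollary 9.37]{Besse} then becomes
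\begin{equation} \label{oneill}
R^M = R^B_\infty \circ f + R^F - |A|^2 - |T|^2.
\end{equation}

Each fiber contains a point where $R^F \le 0$. Evaluating (\ref{oneill}) there
shows that $R^B_\infty \ge R^B$ everywhere on $B$. Integrating (\ref{modified})
gives $\int_B |\nabla \ln \phi|^2 \, \dvol_B \le 0$. So $\phi$ is constant, and
(\ref{oneill}) implies that
\begin{equation}
R^F \ge |A|^2 + |T|^2.
\end{equation}
On a closed connected manifold with no metric of positive scalar curvature, any
metric of nonnegative scalar curvature is Ricci-flat \cite{KW}. Hence the fibers
are Ricci-flat and $A = T = 0$. The horizontal and vertical distributions are
then parallel, so $f$ is locally the projection of a Riemannian product.

\end{document}
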